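\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\yca}{yca}
\newcommand{\mL}{{\mathbb L}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{An Elementary Classification of the Reducts of the\\ Homogeneous Binary Branching C-relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(\mL;C)$ be the Fra\"iss\'e limit of the leaf structures of finite rooted binary trees. Bodirsky, Jonsson, and Pham proved that the endomorphism monoids of its reducts are of four kinds, by combining a Ramsey theorem for trees with an analysis of canonical functions. We give a short proof of their theorem that needs neither. It rests on the fact that a transposition of neighbours and a cyclic shift generate the symmetric group, and the only result it imports is the Erd\H{o}s--Szekeres theorem on monotone subsequences. The classification of the reducts up to existential interdefinability follows.
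\end{abstract}

\tableofcontents

\section{Introduction}

A countable relational structure is \emph{homogeneous} if its finite partial isomorphisms all extend to automorphisms. Its \emph{reducts} are the relational structures on the same domain whose relations are first-order definable in it without parameters. Thomas~\cite{Thomas} conjectured that a homogeneous structure with a finite signature has only finitely many reducts, up to first-order interdefinability. The model case is $(\mathbb Q;<)$, treated by Frasnay~\cite{Frasnay} and Cameron~\cite{Cameron}.

This article concerns the homogeneous binary branching C-relation $(\mL;C)$, whose finite substructures describe the leaves of finite rooted binary trees; see~\cite{AN} for C-relations in general. Its reducts were classified by Bodirsky, Jonsson, and Pham~\cite{BJP}. They showed that the classification up to first-order interdefinability can be derived from the theory of Jordan groups. Their main theorem is a stronger statement about endomorphism monoids. It is the starting point of the complexity classification of phylogeny constraint satisfaction problems~\cite{Phylo}, and it enters the description of the model-complete cores of the reducts of the existentially closed semilinear order~\cite{BBPP}.

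The proof in~\cite{BJP} expands $(\mL;C)$ by a convex linear order and applies a case of Milliken's theorem~\cite{Milliken} to make an endomorphism canonical over three or four constants. It then works through the possible behaviors of canonical functions with no, one, and two constants. We know of no other published proof. Mottet and Pinsker~\cite{MP} have since given a general method for finding model-complete cores of reducts. That method also relies on a Ramsey expansion and on canonical functions, and it leaves the automorphism groups of the cores to be determined separately.

\section{Results}

We write $xy|z$ for $C(z,xy)$. The \emph{quartet relation} $Q$ consists of the tuples $(a,b,c,d)$ that satisfy
\[ (ab|c \wedge ab|d) \vee (cd|a \wedge cd|b), \]
and we abbreviate this formula by $ab:cd$. We give a new proof of the following.

\begin{theorem}[Theorem~1 in~\cite{BJP}]\label{thm:main}
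Every reduct $\Gamma$ of $(\mL;C)$ satisfies at least one of the following.
\begin{enumerate}
\item $\End(\Gamma)=\End(\mL;C)$.
\item $\End(\Gamma)$ contains a constant function.
\item There is a reduct $\Delta$ of $(\mL;=)$ with homomorphisms from $\Gamma$ to $\Delta$ and from $\Delta$ to $\Gamma$.
\item $\End(\Gamma)=\End(\mL;Q)$.
\end{enumerate}
\end{theorem}

\begin{corollary}[\cite{BJP}]\label{cor:ex}
Up to existential interdefinability, the only reducts of $(\mL;C)$ are $(\mL;C)$, $(\mL;Q)$, and $(\mL;=)$.
\end{corollary}

The substantial case of Theorem~\ref{thm:main} is that all endomorphisms are injective and one of them violates $Q$. We treat it by looking at \emph{combs}, the trees in which all inner vertices lie on one branch. There are two steps.
\begin{itemize}
\item We place a long comb in the middle of a violated quartet. The endomorphism then moves a point from one end of a subcomb to the other. Together with the exchange of the two lowest leaves, which is an automorphism, this cyclic shift produces all permutations of a comb (Lemma~\ref{lem:permute}).
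\item Once combs can be permuted, an induction with one auxiliary leaf shows that every finite set can be mapped onto a comb (Lemma~\ref{lem:flatten}).
\end{itemize}
These two steps replace the analysis of canonical functions. We use no order on $\mL$, no structural Ramsey theorem, and no classification of permutation groups.

Several ingredients come from earlier work. Combs appear in~\cite{BJP} as the relation $\mathrm{Nil}$, and it is shown there that one particular canonical function generates all their permutations. Attaching a group of permutations to a chain goes back to~\cite{Frasnay,Cameron}. Finding a common comb in two trees with the Erd\H{o}s--Szekeres theorem, as in Lemma~\ref{lem:extract}, is familiar from work on agreement subtrees (see~\cite{SS}). Lemma~\ref{lem:return} is a finite form of the minimality argument used to construct cores~\cite{Cores,MP}. Finally, for endomorphisms that preserve $Q$ we follow the plan of the rerooting lemma of~\cite{BJP}; the simplification is that a single violated triple suffices to carry it out.

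Section~\ref{sect:prelim} collects what we need about trees and combs, and Section~\ref{sect:endos} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:ex}.

\section{Preliminaries}\label{sect:prelim}

\subsection{The structure $(\mL;C)$}

Trees are finite and rooted, with the root at the top, and every vertex that is not a leaf has two children. Each vertex counts as lying below itself. The youngest common ancestor of the leaves $x,y$ is denoted by $\yca(x,y)$. The \emph{leaf structure} of a tree is its set of leaves together with the relation
\[ xy|z \quad\Longleftrightarrow\quad z \text{ does not lie below } \yca(x,y). \]
By definition, $(\mL;C)$ is the countable homogeneous structure whose non-empty finite substructures are, up to isomorphism, the leaf structures. Thus every non-empty finite $X\subset\mL$ is the set of leaves of a tree $T(X)$. We write $A|B$ if $A$ and $B$ are the sets of leaves below the two children of the root of $T(A\cup B)$.

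To \emph{attach} a new leaf $p$ \emph{above} a vertex $w$ means to insert, directly above $w$, a new vertex with children $w$ and $p$. The following facts are immediate from the definitions, and we use them freely.
\begin{itemize}
\item For $p\notin X$, the tree $T(X\cup\{p\})$ arises from $T(X)$ by attaching $p$ above some vertex. By homogeneity, every vertex of $T(X)$ occurs in this way for some $p\in\mL\setminus X$.
\item $\Aut(\mL;C)$ is 2-transitive and has finitely many orbits of $n$-tuples for each $n$.
\item Three distinct elements satisfy exactly one of $ab|c$, $ac|b$, $bc|a$. Four distinct elements satisfy exactly one of $ab:cd$, $ac:bd$, $ad:bc$. On tuples with a repeated entry, $ab|c$ means $c\notin\{a,b\}$, and $ab:cd$ means $\{a,b\}\cap\{c,d\}=\emptyset$.
\end{itemize}
By the last item, all endomorphisms of $(\mL;C)$ and of $(\mL;Q)$ are embeddings of the respective structure.

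\subsection{Combs}

\begin{definition}
A tuple $(x_1,\dots,x_n)$ of distinct elements of $\mL$ is a \emph{comb} if $x_ix_j|x_k$ whenever $i<j<k$. A finite set is a \emph{caterpillar} if it can be enumerated as a comb.
\end{definition}

Subsequences of combs are combs, and a comb remains a comb when its first two entries are exchanged. By homogeneity, the combs of length $n$ form a single orbit of $\Aut(\mL;C)$. We write $(p,v)$ and $(v,p)$ for the concatenations of an element $p$ and a tuple $v$.

\begin{lemma}\label{lem:comb}
\begin{enumerate}
\item[(a)] A finite set with at least $2^n$ elements contains the entries of a comb of length $n$.
\item[(b)] If $p$ is not an entry of the comb $(x_1,\dots,x_n)$, then $p$ can be inserted into this tuple, or substituted for one of its entries, so that the result is a comb.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is clear for $n=1$. For $n>1$, split the set as $A|B$ with $|A|\geq 2^{n-1}$. Find a comb of length $n-1$ in $A$ by induction, and append an element of $B$.

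(b) If $p$ is attached above the leaf $x_i$, substitute $p$ for $x_i$. Otherwise $p$ is attached above $\yca(x_1,x_i)$ for some $i\geq2$, and we insert $p$ after $x_i$.
\end{proof}

The theorem of Erd\H{o}s and Szekeres~\cite{ES} states that a sequence of more than $(n-1)^2$ distinct integers has a monotone subsequence of length $n$. We use it once, in the next proof.

\begin{lemma}\label{lem:extract}
Let $F\subset\mL$ have four elements, and let $w$ be a sequence of $2^{16n^2}$ distinct elements of $\mL\setminus F$. Then $w$ or its reverse has a subsequence $v$ of length $n$ such that, for each $p\in F$, one of $(p,v)$ and $(v,p)$ is a comb.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:comb}(a), we can form a comb of length $16n^2$ from entries of $w$. Let $p\in F$. By Lemma~\ref{lem:comb}(b), either the first half of this comb followed by $p$, or $p$ followed by the second half, is a comb. Keep that half, and repeat with the other three elements of $F$. A comb of length $n^2$ remains. Let $v$ be a subsequence of it of length $n$ whose positions in $w$ are monotone.
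\end{proof}

\section{Endomorphism monoids of reducts}\label{sect:endos}

Fix a reduct $\Gamma$ of $(\mL;C)$ and put $M:=\End(\Gamma)$. The monoid $M$ contains $\Aut(\mL;C)$. It is also \emph{closed}: a function that agrees on each finite set with some member of $M$ belongs to $M$.

\subsection{Endomorphisms that violate $Q$}\label{sect:violate}

Throughout Section~\ref{sect:violate} we assume that \emph{all members of $M$ are injective, and that some $f\in M$ violates $Q$}.

\begin{lemma}[Permutation Lemma]\label{lem:permute}
Every bijection between two caterpillars is the restriction of a member of $M$.
\end{lemma}
\begin{proof}
Let $n$ be the size of the caterpillars; we may assume that $n\geq 2$. For an $n$-tuple $t$ and $\sigma\in S_n$, put $t^\sigma:=(t_{\sigma(1)},\dots,t_{\sigma(n)})$. For a comb $t$ of length $n$, let
\[ H:=\{\sigma\in S_n : \text{some member of $M$ maps $t^\sigma$ to a comb}\}. \]
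The combs of length $n$ form one orbit. Hence $H$ does not depend on $t$, and the comb to which $t^\sigma$ is mapped can be prescribed. It therefore suffices to prove that $H=S_n$.

If $g(t^\sigma)=t$ and $h(t^\tau)=t$, then $hg(t^{\sigma\tau})=h(t^\tau)=t$. So $H$ is a subgroup of $S_n$, and it contains the transposition $(1\;2)$. It remains to show that $H$ contains the cycle $\gamma:=(1\;2\;\cdots\;n)$.

Choose $a,b,c,d$ such that $ab:cd$ holds and $f(a)f(b):f(c)f(d)$ fails. These four elements are distinct because $f$ is injective. By symmetry, we may assume that $ab|c$ and $ab|d$. Put $N:=2^{16n^2}$. Starting from $T(\{a,b,c,d\})$, attach $z_1$ above $\yca(a,b)$, and then $z_{i+1}$ above $\yca(a,z_i)$ for $1\le i<N$. Then
\begin{equation}\label{eq:long}
(x,z_1,\dots,z_N,y)\text{ is a comb for all } x\in\{a,b\} \text{ and } y\in\{c,d\}.
\end{equation}
Let $v=(v_1,\dots,v_n)$ be the comb that Lemma~\ref{lem:extract} provides for $F=f(\{a,b,c,d\})$ and $w=(f(z_1),\dots,f(z_N))$. Call $p\in\{a,b,c,d\}$ \emph{low} if $(f(p),v)$ is a comb, and \emph{high} if $(v,f(p))$ is a comb. The images of the low elements lie below $\yca(v_1,v_2)$, and those of the high elements do not. If the set of low elements were $\{a,b\}$ or $\{c,d\}$, we would thus have $f(a)f(b):f(c)f(d)$. Hence there are $x\in\{a,b\}$ and $y\in\{c,d\}$ that are both low or both high.

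Let $u:=f^{-1}(v)$, and let $u'$ be $u$ without its last entry. If $u$ is a subsequence of $(z_1,\dots,z_N)$, let $\varepsilon\in S_n$ be the identity. Otherwise, let $\varepsilon$ be the reversal $i\mapsto n+1-i$, and interchange the names $x$ and $y$. By~\eqref{eq:long}, the tuple $(x,u,y)$ is a comb in the first case and the reverse of a comb in the second. In both cases, each of
\[ u,\qquad (x,u'),\qquad (u',y) \]
has the form $t^\varepsilon$ for some comb $t$. Since $f(u)=v$ is a comb, $\varepsilon\in H$. If $x$ and $y$ are high, then $f$ maps $(u',x)=(x,u')^\gamma$ to a comb, so $\varepsilon\gamma\in H$. If they are low, then $f$ maps $(y,u')=(u',y)^{\gamma^{-1}}$ to a comb, so $\varepsilon\gamma^{-1}\in H$. Either way, $\gamma\in H$.
\end{proof}

An endomorphism need not map caterpillars to caterpillars, but its effect on a caterpillar can always be undone.

\begin{lemma}\label{lem:return}
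For every caterpillar $Z$ and every $g\in M$ there is an $h\in M$ with $hg(Z)=Z$.
\end{lemma}
\begin{proof}
For a tuple $s$, the set $M(s):=\{h(s):h\in M\}$ is a union of orbits of $\Aut(\mL;C)$. There are finitely many orbits of each length, so among the tuples of $2^{|Z|}$ distinct elements we can choose $s$ with $M(s)$ minimal under inclusion. Applying an automorphism to $s$ does not change $M(s)$. By Lemma~\ref{lem:comb}(a), we may therefore assume that all elements of $Z$ occur in $s$. The entries of $g(s)$ are distinct and $M(g(s))\subseteq M(s)$, so these two sets are equal. In particular, $hg(s)=s$ for some $h\in M$.
\end{proof}

\begin{lemma}[Flattening Lemma]\label{lem:flatten}
Every finite $X\subset\mL$ is mapped onto a caterpillar by some member of $M$.
\end{lemma}
\begin{proof}
We use induction on $|X|$; sets of size at most two are caterpillars. Pick $x\in X$. After applying a member of $M$, we may assume that $X\setminus\{x\}$ is a caterpillar. By Lemma~\ref{lem:comb}(b), either $X$ is a caterpillar and we are done, or there is a $u\in X\setminus\{x\}$ such that $X\setminus\{u\}$ is a caterpillar. Attach a new leaf $v$ above the root of $T(X)$. Then
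\[ Y:=(X\setminus\{x\})\cup\{v\} \qquad\text{and}\qquad Z:=(X\setminus\{u\})\cup\{v\} \]
are caterpillars. By Lemma~\ref{lem:permute}, there is a $g\in M$ such that $g(Y)$ is enumerated by a comb that begins with $g(u),g(v)$. Consider where $g(x)$ is attached to $T(g(Y))$.
\begin{itemize}
\item Suppose that $g(x)$ is attached above $g(u)$ or above $g(v)$. Then $g(X\cup\{v\})$ is enumerated by a comb that begins with $g(x),g(u),g(v)$ or with $g(x),g(v),g(u)$. So its subset $g(X)$ is a caterpillar.
\item Otherwise $g(u)$ and $g(v)$ still have the same parent in $T(g(X\cup\{v\}))$. By homogeneity, some $\alpha\in\Aut(\mL;C)$ exchanges them and fixes the other leaves of this tree. Then $\alpha g(X)=g(Z)$, and Lemma~\ref{lem:return} gives an $h\in M$ with $h\alpha g(X)=Z$.\qedhere
\end{itemize}
\end{proof}

By repeatedly attaching a leaf above the root, we obtain an infinite set $K\subset\mL$ all of whose finite subsets are caterpillars. We fix such a set.

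\begin{proposition}\label{prop:collapse}
Every injection $e\colon\mL\to K$ belongs to $M$.
\end{proposition}
\begin{proof}
Let $X\subset\mL$ be finite. By Lemma~\ref{lem:flatten}, there is a $g\in M$ such that $g(X)$ is a caterpillar. By Lemma~\ref{lem:permute}, the bijection $g(x)\mapsto e(x)$ from $g(X)$ to $e(X)$ extends to some $h\in M$. Thus $e$ agrees with $hg$ on $X$. Since $M$ is closed, $e\in M$.
\end{proof}

\subsection{Endomorphisms that preserve $Q$}

We now drop the assumptions of Section~\ref{sect:violate}. A function that preserves $Q$ changes only the position of the root of a tree. The next proof shows that if the root can be moved at all, then it can be moved anywhere.

\begin{proposition}\label{prop:reroot}
If $M\subseteq\End(\mL;Q)$ and some $f\in M$ violates $C$, then $M=\End(\mL;Q)$.
\end{proposition}
\begin{proof}
Let $e\in\End(\mL;Q)$, and let $X\subset\mL$ be finite with $|X|\geq2$. Since $M$ is closed, it suffices to find a member of $M$ that agrees with $e$ on $X$. Partition $X$ into $A$ and $B$ such that $e(A)|e(B)$. As $e$ is an embedding of $(\mL;Q)$,
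\begin{equation}\label{eq:split}
aa':bb' \quad\text{for all } a,a'\in A \text{ and } b,b'\in B.
\end{equation}

\medskip\noindent
{\bf Claim 1.} One of $A$ and $B$ is the set of leaves below a vertex of $T(X)$.

Split $X$ as $X_1|X_2$. If there were $a_i\in A\cap X_i$ and $b_i\in B\cap X_i$ for $i=1,2$, then $a_1b_1:a_2b_2$, contrary to~\eqref{eq:split}. By symmetry, we may therefore assume that $A\subseteq X_1$. We show that $aa'|b$ for all $a,a'\in A$ and $b\in B$. This is clear for $b\in X_2$. For $b\in X_1$, pick $b'\in X_2\subseteq B$. Then $bb'|a$ fails, so~\eqref{eq:split} yields $aa'|b$.

\medskip\noindent
{\bf Claim 2.} There is an $h\in M$ with $h(A)|h(B)$.

Say that $A$ is the set of leaves below the vertex $w$, and attach a new leaf $x$ above $w$. Fix $a\in A$ and $b\in B$. Then $ax|b$, and
\begin{equation}\label{eq:x}
aa':xb \quad\text{and}\quad ax:bb' \qquad\text{for all } a'\in A \text{ and } b'\in B.
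\end{equation}
Since $f$ is injective and violates $C$, there are distinct $p,q,r$ with $pq|r$ and $f(p)f(r)|f(q)$. Let $h:=f\alpha$, where $\alpha\in\Aut(\mL;C)$ maps $(a,x,b)$ to $(p,q,r)$. Then $h(a)h(b)|h(x)$, so both $h(x)h(b)|h(a)$ and $h(a)h(x)|h(b)$ fail. As $h$ preserves the quartets~\eqref{eq:x}, the definition of $Q$ gives
\[ h(a)h(a')|h(b) \quad\text{and}\quad h(b)h(b')|h(a) \qquad\text{for all } a'\in A \text{ and } b'\in B. \]
So $h(A)$ lies below one child of $\yca(h(a),h(b))$, and $h(B)$ lies below the other. This proves Claim~2.

\medskip
Each $k\in\{e,h\}$ is an embedding of $(\mL;Q)$ with $k(A)|k(B)$, and this determines $C$ on $k(X)$. Indeed, for triples that meet both $A$ and $B$ it is determined by $k(A)|k(B)$. For $a_1,a_2,a_3\in A$ we have
\[ k(a_1)k(a_2)|k(a_3) \iff k(a_1)k(a_2):k(a_3)k(b) \iff a_1a_2:a_3b, \]
and symmetrically for triples from $B$. Hence $h(y)\mapsto e(y)$, for $y\in X$, is a partial isomorphism of $(\mL;C)$. It extends to an automorphism $\beta$, and $\beta h\in M$ agrees with $e$ on $X$.
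\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The following four cases cover all possibilities.
\begin{itemize}
\item \emph{Some $f\in M$ is not injective.} By 2-transitivity, any two elements can be identified by an automorphism followed by $f$. By repeating this and then applying an automorphism, we can map any finite set to any prescribed point. Since $M$ is closed, item~2 holds.

\item \emph{All members of $M$ preserve $C$.} Every endomorphism of $(\mL;C)$ is an embedding. By homogeneity it agrees with an automorphism on each finite set, so it lies in $M$. Thus item~1 holds.

\item \emph{All members of $M$ preserve $Q$, and one violates $C$.} Then item~4 holds by Proposition~\ref{prop:reroot}.

\item \emph{All members of $M$ are injective, and one violates $Q$.} Define a structure $\Delta$ on $\mL$, in the signature of $\Gamma$, by
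\[ R^\Delta:=\{\pi(t) : t\in R^\Gamma \text{ and $\pi$ is a permutation of } \mL\}. \]
Whether a tuple lies in $R^\Delta$ depends only on which of its entries are equal, so $\Delta$ is a reduct of $(\mL;=)$. The identity is a homomorphism from $\Gamma$ to $\Delta$. Let $e\colon\mL\to K$ be an injection. By Proposition~\ref{prop:collapse}, we have $e\pi\in M$ for every permutation $\pi$, and hence $e(\pi(t))\in R^\Gamma$ for all $t\in R^\Gamma$. So $e$ is a homomorphism from $\Delta$ to $\Gamma$, and item~3 holds.\qedhere
\end{itemize}
\end{proof}

For the corollary we use, as in~\cite{BJP}, a standard preservation theorem: in a countable $\omega$-categorical structure, the existentially definable relations are exactly those preserved by all self-embeddings~\cite[Proposition~3.4.7]{HDR}. It applies to every reduct of $(\mL;C)$, since these have finitely many orbits of $n$-tuples for each $n$ and are therefore $\omega$-categorical.

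\begin{proof}[Proof of Corollary~\ref{cor:ex}]
Expand a given reduct $\Gamma$ by $\neq$ and by the complements of its relations. The endomorphism monoid $M'$ of this expansion consists of the self-embeddings of $\Gamma$. By the case distinction above, $M'$ equals $\End(\mL;C)$, equals $\End(\mL;Q)$, or contains every injection from $\mL$ to $K$. In the last case, let $e\colon\mL\to K$ and $j\colon\mL\to\mL$ be injections. Both $e$ and $ej$ are self-embeddings of $\Gamma$, and hence so is $j$. Thus $\Gamma$ has the same self-embeddings as $(\mL;C)$, $(\mL;Q)$, or $(\mL;=)$, and the preservation theorem completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
S.~A. Adeleke and P.~M. Neumann.
Relations related to betweenness: their structure and automorphisms.
\emph{Memoirs of the American Mathematical Society}, 131(623), 1998.

\bibitem{Cores}
M.~Bodirsky.
Cores of countably categorical structures.
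\emph{Logical Methods in Computer Science}, 3(1:2):1--16, 2007.

\bibitem{HDR}
M.~Bodirsky.
Complexity classification in infinite-domain constraint satisfaction.
Habilitation thesis, 2012. arXiv:1201.0856.

\bibitem{BBPP}
M.~Bodirsky, D.~Bradley-Williams, M.~Pinsker, and A.~Pongr\'acz.
The universal homogeneous binary tree.
\emph{Journal of Logic and Computation}, 28(1):133--163, 2018.

\bibitem{BJP}
M.~Bodirsky, P.~Jonsson, and T.~V. Pham.
The reducts of the homogeneous binary branching C-relation.
\emph{Journal of Symbolic Logic}, 81(4):1255--1297, 2016. Numbering as in arXiv:1408.2554.

\bibitem{Phylo}
M.~Bodirsky, P.~Jonsson, and T.~V. Pham.
The complexity of phylogeny constraint satisfaction problems.
\emph{ACM Transactions on Computational Logic}, 18(3), 2017. arXiv:1503.07310.

\bibitem{Cameron}
P.~J. Cameron.
Transitivity of permutation groups on unordered sets.
\emph{Mathematische Zeitschrift}, 148:127--139, 1976.

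\bibitem{ES}
P.~Erd\H{o}s and G.~Szekeres.
A combinatorial problem in geometry.
\emph{Compositio Mathematica}, 2:463--470, 1935.

\bibitem{Frasnay}
C.~Frasnay.
Quelques probl\`emes combinatoires concernant les ordres totaux et les relations monomorphes.
\emph{Annales de l'Institut Fourier}, 15(2):415--524, 1965.

\bibitem{Milliken}
K.~R. Milliken.
A Ramsey theorem for trees.
\emph{Journal of Combinatorial Theory, Series A}, 26(3):215--237, 1979.

\bibitem{MP}
A.~Mottet and M.~Pinsker.
Cores over Ramsey structures.
\emph{Journal of Symbolic Logic}, 86(1):352--361, 2021. arXiv:2004.05936.

\bibitem{SS}
M.~Steel and L.~A. Sz\'ekely.
An improved bound on the maximum agreement subtree problem.
\emph{Applied Mathematics Letters}, 22:1778--1780, 2009.

\bibitem{Thomas}
S.~Thomas.
Reducts of the random graph.
\emph{Journal of Symbolic Logic}, 56(1):176--181, 1991.

\end{thebibliography}

\end{document}
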